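\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Data-Oblivious External-Memory Sorting \\
by Rotating Rows and Sweeping Columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Goodrich's theorem that $N$ items can be sorted
data-obliviously, with high probability, using $O((N/B)\log_{M/B}(N/B))$
I/Os, under weak wide-block and tall-cache assumptions. The algorithm views
the blocks of the array as a matrix, rotates each row by a random amount,
sorts overlapping windows of each column, and repeats with shorter rows. It
uses no pivots, buckets, compaction, or secret permutation, and its access
pattern is fixed before the input is read. The only result we use without
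proof is Hoeffding's inequality.
\end{abstract}

\section{Introduction}

A client who keeps encrypted data on a remote server still shows that server
which locations she reads and writes. To keep the data private, she must
choose these locations without regard to what is stored in them. Sorting is
the basic subroutine for computing under this restriction.
Goodrich~\cite{goodrich} showed that the restriction costs only a constant
factor in the number of I/Os needed to sort, even when the client's memory is
very small. This paper gives an elementary proof of that result.

\paragraph{Problem Statement.}
We use the external-memory model~\cite{av} in the form given
in~\cite{goodrich}. A server, Bob, holds an array of $N$ comparable items,
not necessarily distinct, in blocks of $B$ items. A client, Alice, has a
private cache for $M\ge 2B$ items and a constant number of counters. One I/O
reads or writes one block. Encryption hides the contents of the blocks, so
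Bob sees only the type and address of each I/O. An algorithm is
\emph{data-oblivious} if the distribution of what he sees depends only on
$N$, $M$, and $B$. We write
\[
 n=\lceil N/B\rceil \qquad\text{and}\qquad m=M/B .
\]
We assume $N>M$, since otherwise Alice can sort in her cache, and $\log$
means $\log_2$.

The main theorem of~\cite{goodrich} states that, for all constants
$\epsilon>0$ and $d\ge1$, there is a data-oblivious algorithm that uses
$O(n\log_m n)$ I/Os and sorts with probability at least $1-(N/B)^{-d}$,
provided $B\ge\log^\epsilon(N/B)$ (the \emph{wide-block} assumption) and
$M\ge B^{1+\epsilon}$ (the \emph{tall-cache} assumption). Note that these
assumptions allow a cache of far fewer than $\log N$ items.

\paragraph{Related Prior Results.}
The original proof is a distribution sort. It relies on oblivious algorithms
for quantiles, selection, and several kinds of compaction, on invertible
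Bloom lookup tables, on an oblivious RAM simulation, and on a procedure for
repairing failed subproblems. Chan \emph{et al.}~\cite{cgls} later gave an
I/O-optimal algorithm that is comparison-based and need not know $M$ or $B$.

The simplest earlier approach we know is the bucket oblivious sort of Asharov
\emph{et al.}~\cite{bucket}, with the I/O-optimal versions of Ramachandran
and Shi~\cite{rs} and Gu \emph{et al.}~\cite{flexway}. It permutes the input
secretly, by routing randomly labeled items through a butterfly of padded
buckets, and then runs an ordinary comparison sort. A proof along these lines
must bound bucket overflows, remove the padding, show that the permutation is
uniform even given the revealed bucket loads, and supply an I/O-optimal
non-oblivious sort. If the buckets do not fit in the cache, it also needs an
oblivious subroutine to split and permute them. (The bound in~\cite{rs} is
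stated for $M=\Omega(\log^{1+\epsilon}N)$.)

Among deterministic methods, the sort of Goodrich and Mitzenmacher~\cite{gm}
uses $O(n\log_m^2 n)$ I/Os. The optimal bound can be reached by running, on
blocks, Chv\'atal's version~\cite{chvatal} of the AKS network~\cite{aks} with
many-input comparators, but this rests on the full AKS analysis;
see~\cite{dkp} for recent work toward simpler networks of this kind.

\paragraph{Our Results.}
We prove Goodrich's theorem in a slightly stronger form. We assume only that
$\log N\le m^c$ for a constant $c$, and the failure probability is at most
$N^{-d}$. The algorithm repeats one step, and the analysis follows the band
of rows in which small and large items are still mixed. If this band has
$q^3$ rows, then rotating the rows at random gives every column nearly the
same number of small items, so sorting the columns narrows the band to $q^2$
rows. Cutting each row into $q$ shorter rows brings us back to $q^3$. After
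$O(\log_q n)$ steps there is one column, and it is sorted.

Compared with the butterfly approach, we keep just two ingredients: a
deterministic sort for short lists and one tail bound. There is also no
leakage to analyze, because every address is determined by coin flips that
Alice may as well publish.

The pieces of the method have earlier sources. Decreasing strides come from
Shellsort~\cite{shell}. Goodrich's randomized Shellsort~\cite{rshell}
combines them with random comparisons and a zero-one analysis, and Du and
Wan~\cite{dw} have recently analyzed random strides for ordinary,
non-oblivious Shellsort. Schnorr and Shamir~\cite{ss} balance the columns of
a mesh by deterministic row rotations, and Barve \emph{et al.}~\cite{bgv}
balance parallel disks by random cyclic offsets. Closest to a single step of
our algorithm is the shuffling lemma of Rajasekaran and Sen~\cite{pdm}, which
says that sorting the parts of a random partition and interleaving them
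leaves every item near its final position. Our sort for short lists
(Section~\ref{sec:short}) is a recursive form of Leighton's
columnsort~\cite{leighton}; its bound is a special case of the one
in~\cite{gm}, and we prove it directly. What we contribute is the iteration
in Section~\ref{sec:sort} and its analysis, which we have not found in the
literature.

\section{Bands and Sweeps}
\label{sec:bands}

To \emph{sort} a list of blocks, which need not be adjacent in Bob's memory,
means to rearrange their items into nondecreasing order along the list. We
often view a list of blocks as a matrix in row-major order. Each entry of the
matrix is a whole block, and each column is itself a list of blocks. To round
up sizes we append identical dummy items, with a key $+\infty$ that exceeds
every real key.

\paragraph{Zero-One Labels.}
As in the zero-one principle~\cite{knuth}, the analysis fixes a
\emph{threshold} $x$ and labels an item $0$ if its key is at most $x$, and
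$1$ otherwise. Sorting a list also sorts its labels. Conversely, if the labels
of a list are sorted for every real key $x$ in the list, then the list is
sorted: an item placed before a smaller key $x$ would be a $1$ before a $0$
for that threshold.

A list has a \emph{band of $w$ blocks} if there is a run of at most $w$
consecutive blocks with only $0$'s before it and only $1$'s after it. A
\emph{band of $w$ rows} in a matrix is defined in the same way. The
\emph{weight} of a block is the fraction of its items labeled $0$, and the
weight of a column is the sum of the weights of its blocks.

\paragraph{Sweeping.}
A \emph{$w$-sweep} of a list cuts it into consecutive segments
$S_1,\dots,S_t$ of $w$ blocks, the last possibly shorter, and sorts the
\emph{windows} $S_1S_2,\ S_2S_3,\ \dots,\ S_{t-1}S_t,\ S_t$ in that order.
Each window has at most $2w$ blocks, and each block is in at most two windows.

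\begin{lemma}\label{lem:sweep}
If a list has a band of $w$ blocks, then a $w$-sweep sorts its labels.
\end{lemma}
\begin{proof}
Some window $W$ contains the band. Sorting any window leaves the leading
$0$'s and trailing $1$'s of the list in place. So when the sweep reaches $W$,
there are still only $0$'s before $W$ and only $1$'s after it. Sorting $W$
then sorts all the labels, and later windows keep them sorted.
\end{proof}

\paragraph{Balanced Columns.}
We produce narrow bands by sorting columns of nearly equal weight.

\begin{lemma}\label{lem:balance}
Suppose every column of a matrix has sorted labels and has weight in
$[a,a+\Delta]$, where $\Delta$ is an integer. Then the matrix has a band of
$\Delta+1$ rows.
\end{lemma}
\begin{proof}
In a sorted column of weight $z$, the $i$th block holds only $0$'s if
$i\le z$, and only $1$'s if $i\ge z+1$. Thus row $i$ holds only $0$'s if
$i\le a$, and only $1$'s if $i\ge a+\Delta+1$. At most $\Delta+1$ integers
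lie strictly between these two bounds.
\end{proof}

\section{Data-Oblivious Sorting of Short Lists}
\label{sec:short}

The windows of our main algorithm are polynomially larger than the cache, so
we first show how to sort a list of $k=m^{O(1)}$ blocks. If $k\le m$, we read
the list, sort it in the cache, and write it back. Otherwise, let
$r=\lceil k^{1/3}\rceil$. We copy the list to a scratch array, pad it to
$r^3\le 8k$ blocks, and view it as a matrix with $r^2$ rows and $r$ columns.
We perform the following steps, doing every sort recursively, and then copy
the first $k$ blocks back.
\begin{enumerate}
\item Divide the matrix into $r$ slabs of $r$ consecutive rows, and sort each
      slab.
\item Sort each column.
\item Apply an $(r^2+r)$-sweep to the whole array.
\end{enumerate}

\begin{lemma}\label{lem:short}
There is an absolute constant $m_0$ such that, for $m\ge m_0$ and any
constant $b\ge1$, this procedure sorts a list of $k\le m^b$ blocks using
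$O(k)$ I/Os. Its I/O sequence does not depend on the items.
\end{lemma}
\begin{proof}
The recursive calls are on lists of at most $2(r^2+r)=O(k^{2/3})$ blocks.
Choose $m_0$ so that this length is at most $k^{3/4}$ whenever $k>m_0$. Then
the recursion has depth at most $\lceil\log_{4/3}b\rceil$, a constant. A call
on $k$ blocks performs $O(k)$ I/Os of its own, and the lengths of its
recursive calls add up to at most $4r^3\le 32k$. So the total cost is $O(k)$.
No address depends on an item.

For correctness, assume inductively that the recursive calls sort, and fix a
threshold. After Step~1, each slab has at most one row that contains both
labels. Each column therefore has weight in $[a,a+r]$, where $a$ is the
number of rows holding only $0$'s. By Lemma~\ref{lem:balance}, Step~2 leaves
a band of $r+1$ rows, that is, of $r^2+r$ blocks. By Lemma~\ref{lem:sweep},
Step~3 sorts the labels. This holds for every threshold, so the list is
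sorted.
\end{proof}

\section{Data-Oblivious Sorting}
\label{sec:sort}

Now consider an array $A$ of $N$ items, with $\log N\le m^c$ for a constant
$c>0$. Let $q$ be the smallest power of two that is at least $m\log N$, and
let $H$ be the largest power of $q$ that is at most $n$ (possibly $H=1$). Pad
$A$ to $H\lceil n/H\rceil\le 2n$ full blocks.

\paragraph{Rotate and Sweep.}
The algorithm has one \emph{round} for each $h=H,\,H/q,\,H/q^2,\dots,1$. In
that round, it views $A$ as a matrix with $h$ columns and does the following.
\begin{enumerate}
\item \emph{Rotate.} Cyclically shift each row by a number of blocks chosen
      independently and uniformly from $\{0,\dots,h-1\}$.
\item \emph{Sweep.} Apply a $q^3$-sweep to each column, sorting the windows
      by Lemma~\ref{lem:short}.
\end{enumerate}
The output is the first $N$ items of $A$.

\paragraph{Narrowing the Band.}
The following lemma holds for each fixed threshold, and the probability is
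over the shifts of a single round.

\begin{lemma}\label{lem:round}
Suppose a round with $h$ columns starts from a fixed matrix with a band of
$q^3$ rows. At the end of the round, the labels of every column are sorted
and, except with probability at most $2he^{-q/8}$, the matrix has a band of
$q^2$ rows.
\end{lemma}
\begin{proof}
The rotations keep each item in its row. So after Step~1 each column has a
band of $q^3$ blocks, and Step~2 sorts its labels by Lemma~\ref{lem:sweep},
without changing its weight.

The weight $Z_j$ of column $j$ after Step~1 is the sum, over the rows, of the
weight of one uniformly random block from each row. Hence its mean, $\mu$, is
the same for every $j$. The terms of the sum are independent and lie in
$[0,1]$, and all but at most $q^3$ of them are constant, because they come
from rows outside the band. By Hoeffding's inequality
(Lemma~\ref{lem:hoeffding} in the appendix),
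\[
 \Pr\bigl(|Z_j-\mu|\ge q^2/4\bigr)
 \;\le\; 2\exp\bigl(-2(q^2/4)^2/q^3\bigr)
 \;=\; 2e^{-q/8}.
\]
So, except with probability at most $2he^{-q/8}$, all $h$ column weights lie
in an interval of length $q^2/2$. In that case Lemma~\ref{lem:balance} gives
a band of $q^2/2+1\le q^2$ rows.
\end{proof}

Applying this lemma to each round in turn gives the main result.

\begin{theorem}\label{thm:main}
Let $c>0$ and $d\ge1$ be constants, and suppose $M\ge 2B$ and
$\log N\le (M/B)^c$. There is a data-oblivious algorithm that uses
$O((N/B)\log_{M/B}(N/B))$ I/Os and sorts any given array of $N$ items with
probability at least $1-N^{-d}$.
\end{theorem}
\begin{proof}
If $m<\max\{m_0,\,8(d+4)\}$, then $N\le 2^{m^c}$ is bounded by a constant,
and any fixed sorting network, such as bubble sort, uses $O(1)$ I/Os.
Otherwise we run the algorithm above.

\emph{Cost and obliviousness.}
Since $q\le 2m\log N\le m^{c+2}$, each window has at most
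$2q^3\le m^{3c+7}$ blocks. By Lemma~\ref{lem:short}, the sweeps of a round
use $O(n)$ I/Os in total. So do the rotations, as we can copy a row to scratch
space in shifted order and then copy it back. Since $q\ge m$, there are at
most $1+\log_m n$ rounds. The whole I/O sequence is a function of $N$, $M$,
$B$, and the random shifts, so the algorithm is data-oblivious, whether or not
it succeeds.

\emph{Correctness.}
Fix a threshold. In the first round the matrix has only
$\lceil n/H\rceil\le q$ rows, so it has a band of $q^3$ rows. If a round ends
with a band of $q^2$ rows, then the next round starts with a band of $q^3$
rows, because each old row becomes $q$ new rows. We may therefore apply
Lemma~\ref{lem:round} to each round, conditioning on any outcome of the
earlier rounds in which the band has narrowed every time. Except with
probability at most
\[
 2\,(H+H/q+\dots+1)\,e^{-q/8}\;\le\;4Ne^{-q/8},
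\]
the last round starts with a band of $q^3$ rows. Its only column is all of
$A$, so it sorts the labels of $A$.

There are at most $N$ real keys to use as thresholds. Since $q\ge m\ln N$ and
$m\ge 8(d+4)$, the probability that $A$ is not sorted is at most
\[
 4N^2e^{-q/8}\;\le\;4N^{2-m/8}\;\le\;4N^{-d-2}\;\le\;N^{-d}. \qedhere
\]
\end{proof}

\begin{corollary}[Goodrich~\cite{goodrich}]
For all constants $\epsilon>0$ and $d\ge1$, if $B\ge\log^\epsilon(N/B)$ and
$M\ge B^{1+\epsilon}$, then $N$ items can be sorted data-obliviously using
$O((N/B)\log_{M/B}(N/B))$ I/Os, with success probability at least
$1-(N/B)^{-d}$.
\end{corollary}
\begin{proof}
The assumptions give $B\le m^{1/\epsilon}$ and
$\log(N/B)\le B^{1/\epsilon}\le m^{1/\epsilon^2}$. As $m\ge2$,
\[
 \log N=\log(N/B)+\log B\le m^{1/\epsilon^2}+m^{1/\epsilon}
 \le m^{1+1/\epsilon+1/\epsilon^2}.
\]
So Theorem~\ref{thm:main} applies, and $N^{-d}\le(N/B)^{-d}$.
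\end{proof}

\section{Conclusion}

Random row rotations and column sweeps are enough for I/O-optimal
data-oblivious sorting. Section~\ref{sec:short} is needed only for very small
caches. If $m\ge C\log^3N$ for a large enough constant $C=C(d)$, we can
instead take $q$ to be the largest power of two with $2q^3\le m$. Every window
then fits in the cache, there are still $O(\log_m n)$ rounds, and the failure
probability $4N^2e^{-q/8}$ is still at most $N^{-d}$.

We have not tried to optimize constants, and unlike the algorithms
of~\cite{cgls,rs}, ours must know $M$ and $B$. It would be interesting to find
an equally short proof for a cache that holds only a constant number of
blocks.

\appendix
\section{A Chernoff--Hoeffding Bound}

Lemma~\ref{lem:round} uses the following standard two-sided form of
Hoeffding's inequality.

\begin{lemma}[Hoeffding~\cite{hoeffding}]\label{lem:hoeffding}
Let $Z$ be a constant plus a sum of at most $w$ independent random variables,
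each taking values in $[0,1]$. Then, for every $t>0$,
\[
 \Pr\bigl(|Z-E(Z)|\ge t\bigr)\le 2e^{-2t^2/w}.
\]
\end{lemma}

\end{document}
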